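# Optimal Sparsifiers for Nonlinear Codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far an arbitrary, possibly nonlinear, code can be sparsified in terms of its non-redundancy. Every code $\mathcal C\subseteq\{0,1\}^n$ of non-redundancy $k$ has an $\varepsilon$-sparsifier with $O\big(k\varepsilon^{-2}\log(2+\varepsilon^2n/k)\big)$ coordinates. For $n\ge k/\varepsilon^2$ and $k\gtrsim\log(1/\varepsilon)$, we prove a lower bound that matches this up to a constant factor. This closes the gap left by Brakensiek and Guruswami [BG25] and by Lovett, Meka and Wang [LMW26].

We follow the reduction to a volume bound used by Basu, Kothari, Meka and Tudose [BKMT26] for abelian Cayley graphs, which builds on work of Reis and Rothvoss [RR26]. The volume bound for Cayley graphs uses the translations of a group. A nonlinear code has none, and our bound uses unions of codewords.

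## 1 Introduction

A sparsifier replaces a long weighted sum by a short one with nearly the same value on every input. The first examples were the cut sparsifiers of Benczúr and Karger [BK96]. Khanna, Putterman and Sudan [KPS24] extended the notion to linear codes, and Brakensiek and Guruswami [BG25] extended it to all codes. The general setting includes graph cuts, hypergraph cuts and every constraint satisfaction problem (CSP).

We identify a word of $\{0,1\}^n$ with a subset of $[n]$. For $w\in\mathbb R^n$ and $c\subseteq[n]$, write $w(c):=\sum_{i\in c}w_i$.

**Definition 1.1 (Code Sparsification).** Let $\mathcal C\subseteq\{0,1\}^n$, $w\in\mathbb R^n_{\ge0}$ and $\varepsilon\in(0,1)$. An *$\varepsilon$-sparsifier* of $(\mathcal C,w)$ is a vector $w'\in\mathbb R_{\ge0}^n$ such that
$$(1-\varepsilon)\,w(c)\le w'(c)\le(1+\varepsilon)\,w(c)\qquad\text{for all }c\in\mathcal C .$$
Its *size* is $|\operatorname{supp}w'|$. A sparsifier of $\mathcal C$ means a sparsifier of $(\mathcal C,\mathbf 1)$.

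**Definition 1.2 (Non-Redundancy).** A set $I\subseteq[n]$ is *non-redundant* for $\mathcal C$ if for each $i\in I$ some $c\in\mathcal C$ satisfies $c\cap I=\{i\}$. The largest size of such a set is denoted $\operatorname{NRD}(\mathcal C)$.

If $I$ is non-redundant, then every sparsifier of the restriction of $\mathcal C$ to $I$ must keep all of $I$. The main theorem of [BG25] says that this is the only obstruction, up to logarithmic factors.

**Theorem 1.3 (Sparsification by non-redundancy [BG25]).** Every $\mathcal C\subseteq\{0,1\}^n$ with $\operatorname{NRD}(\mathcal C)=k$ has an $\varepsilon$-sparsifier of size $O(k\varepsilon^{-2}\log^6n)$.

Lovett, Meka and Wang [LMW26] reduced the dependence on $n$ to a single logarithm. Their bound is $k\varepsilon^{-2}\log n$ times further factors that are polynomial in $\log(k/\varepsilon)$ and $\log\log n$. They also showed that a logarithm of $n$ is necessary, with a lower bound of order $k\varepsilon^{-1}\log(n/k)$. These bounds differ by the extra logarithmic factors and by a factor of $1/\varepsilon$.

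For a linear code, the non-redundancy equals the dimension, and over $\mathbb F_2$ all logarithms were recently removed.

**Theorem 1.4 (Linear codes [BKMT26]).** Every $\mathbb F_2$-linear code of dimension $k$ has an $\varepsilon$-sparsifier of size $O(k/\varepsilon^2)$.

We give the corresponding sharp bound for codes with no algebraic structure.

**Theorem 1.5 (Optimal Code Sparsification).** Let $k\ge1$, and let $\mathcal C\subseteq\{0,1\}^n$ satisfy $\operatorname{NRD}(\mathcal C)\le k$. For every $\varepsilon\in(0,1)$ and $w\in[1,W]^n$, the pair $(\mathcal C,w)$ has an $\varepsilon$-sparsifier of size
$$O\!\left(\frac{k}{\varepsilon^2}\,\log\Big(2W+\frac{\varepsilon^2n}{k}\Big)\right).$$
Given the list of codewords, such a sparsifier can be found in randomized polynomial time.

**Remark 1.6.**

1. The unweighted problem of [BG25, LMW26] is the case $W=1$. The algorithm does not need to be told $k$.
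2. For unrestricted weights, [BG25] use a different parameter, the chain length. A bound in terms of chain length does not give Theorem 1.5: the code of all prefixes of $[n]$ has non-redundancy $1$ and chain length $n$. See [BGP26] for a further separation of the two parameters.

**Optimality of Theorem 1.5.** The factors $k$, $\varepsilon^{-2}$ and the logarithm are all needed at once.

**Theorem 1.7 (Matching Lower Bound).** There is an absolute constant $A$ with the following property. Let $\varepsilon\le1/64$, and let $k\ge A\log(1/\varepsilon)$ and $n\ge k/\varepsilon^2$ be integers. Then some $\mathcal C\subseteq\{0,1\}^n$ with $\operatorname{NRD}(\mathcal C)\le k$ has no $\varepsilon$-sparsifier of size less than
$$\Omega\!\left(\frac{k}{\varepsilon^2}\,\log\Big(2+\frac{\varepsilon^2n}{k}\Big)\right).$$

For $n<k/\varepsilon^2$, the trivial upper bound $n$ is optimal up to a constant factor. To see this, apply Theorem 1.7 with $\sqrt{k/n}$ in place of $\varepsilon$ if that number is at most $1/64$, and otherwise take $\min\{n,k\}$ singletons. Hence, for $\varepsilon\le 1/64$ and $k\ge A\log(1/\varepsilon)$, the worst-case size of a sparsifier is
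$$\Theta\Big(\min\Big\{n,\ \frac{k}{\varepsilon^2}\log\Big(2+\frac{\varepsilon^2n}{k}\Big)\Big\}\Big).$$

Some condition relating $k$ and $\varepsilon$ is unavoidable. A code with $k=1$ is a chain of sets, and a chain has a sparsifier of size $O(\varepsilon^{-1}\log n)$. We do not determine the exact order when $k$ is much smaller than $\log(1/\varepsilon)$.

Theorem 1.5 applies to every CSP. Fix a relation $R$ of arity $r$. An instance on $\nu$ variables is a set of at most $\nu^r$ constraints, and each assignment gives a codeword, namely the set of constraints it satisfies. Let $k_R(\nu)$ be the largest non-redundancy of such a code. Then every instance has an $\varepsilon$-sparsifier with $O(r\,k_R(\nu)\,\varepsilon^{-2}\log\nu)$ constraints, while some instance needs $k_R(\nu)$.

## 2 Preliminaries

The symbols $A_0,A_1,\dots$ denote positive absolute constants.

**Codes and Unions.** For $S\subseteq[n]$, the restriction of $\mathcal C$ to $S$ is $\{c\cap S:c\in\mathcal C\}$. Restriction does not increase non-redundancy. Let $\mathcal U(\mathcal C)$ be the family of all unions of codewords, including the empty union. The next observation is from [BG25].

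**Fact 2.1.** The VC dimension of $\mathcal U(\mathcal C)$ is at most $\operatorname{NRD}(\mathcal C)$.

Indeed, suppose $\mathcal U(\mathcal C)$ shatters $I$, and let $i\in I$. Some union of codewords meets $I$ exactly in $\{i\}$, so one of those codewords does too.

**Rademacher Averages.** Let $\xi$ be uniform on $\{-1,1\}^m$. We use two standard facts.

**Fact 2.2 (VC classes; see [Ver18, Section 8.3]).** If a nonempty family $\mathcal U$ of subsets of $[m]$ has VC dimension at most $k$, where $k\ge1$, then $\mathbb E\max_{Y\in\mathcal U}\xi(Y)\le A_0\sqrt{km}$.

**Fact 2.3 (Contraction [LT91]; see [SB14, Lemma 26.9]).** Let $J$ be a compact interval and $V\subseteq J^m$. If $\varphi_1,\dots,\varphi_m:J\to\mathbb R$ are $L$-Lipschitz, then
$$\mathbb E\sup_{v\in V}\sum_i\xi_i\varphi_i(v_i)\le L\cdot\mathbb E\sup_{v\in V}\sum_i\xi_iv_i .$$

**Volume.** We write $\operatorname{Vol}$ for Lebesgue measure. For nonempty compact convex sets $K,K'$ and $\lambda\in[0,1]$, the Brunn–Minkowski inequality gives
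$$\operatorname{Vol}(\lambda K+(1-\lambda)K')\ge\operatorname{Vol}(K)^\lambda\operatorname{Vol}(K')^{1-\lambda}.$$

**Random Samples.** The last two facts are needed only for the lower bound.

**Fact 2.4 (Nets [HW87]).** Let $P$ be a probability measure on $\mathbb R^m$ and let $\pi\in(0,1)$. With probability at least $3/4$, a sample of at least $A_1m\pi^{-1}\log(2/\pi)$ independent points from $P$ meets every halfspace of measure at least $\pi$.

**Fact 2.5 (Binomial tail).** There is $A_2\ge1$ such that, for all $h\ge1$ and $0\le t\le h/8$,
$$\Pr[\operatorname{Bin}(h,1/2)\ge h/2+t]\ge A_2^{-1}e^{-A_2t^2/h}.$$

## 3 Proof Overview

As in [RR26, BKMT26], we repeatedly delete a constant fraction of the coordinates. Consider a code $\mathcal C$ on a ground set $S$ of size $m$, with coefficients $a\in[0,1]^S$. Its *sparsification polytope* is
$$Q_\eta:=\Big\{X\in[-1,1]^S:\ \Big|\sum_{i\in c}a_iX_i\Big|\le\eta|c|\ \text{ for all }c\in\mathcal C\Big\}.$$
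For $X\in Q_\eta$, replacing each $a_i$ by $a_i(1+X_i)$ changes the weight of $c$ by at most $\eta|c|$. It also deletes every coordinate with $X_i=-1$. The following partial coloring theorem supplies many such coordinates when the polytope is large.

**Theorem 3.1 ([RR26, Theorem 7], in the form used in [BKMT26]).** For every $\gamma>0$ there is $\alpha>0$ with the following property. If $K\subseteq[-1,1]^m$ is a centrally symmetric convex body with $\operatorname{Vol}(K)\ge\gamma^m$, then some $x\in\alpha K\cap[-1,1]^m$ has at least $m/4$ coordinates equal to $-1$. Given a separation oracle for $K$, such a point can be found in randomized polynomial time.

Our main estimate is the following.

**Theorem 3.2 (Volume of the Sparsification Polytope).** Let $\operatorname{NRD}(\mathcal C)\le k$, where $k\ge1$, and let $\eta=A_4\sqrt{k/m}$. Then $\operatorname{Vol}(Q_\eta)\ge24^{-m}$.

**Bounding the volume of $Q_\eta$.** The idea of [BKMT26] is to begin with the one-sided cone
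$$Q^+:=\{X:\ X(c)\le0\text{ for all }c\in\mathcal C\}.$$
A vector $X$ lies in $Q^+$ exactly when no codeword beats the empty word. For an $\mathbb F_2$-linear code, translation by a codeword shows that all codewords are equally likely to maximize a symmetric random $X$. Thus $\Pr[X\in Q^+]\ge1/|\mathcal C|$. (The binary case of this observation also appears in [OS25].) A symmetrization theorem of [RR26] then turns a one-sided probability $p$ into a two-sided volume bound with $\eta\approx\sqrt{\log(1/p)/m}$.

For general codes there are two obstacles. First, there are no translations. Second, the probability bound $e^{-O(k)}$ is false. For $k$ disjoint chains of length $m/k$, the event $X\in Q^+$ says that $k$ independent random walks all stay nonpositive, which has probability $(k/m)^{\Theta(k)}$.

To handle the first obstacle, we act on random unions of codewords. The *shift* by $c$ for time $\tau$ adds $c$ to the union with probability $1-e^{-\tau}$. Give a random union $Y$ the coordinates $f_i=-\log\Pr[i\notin Y]$. In these coordinates the shift is exactly the translation $f\mapsto f+\tau\mathbf 1_c$. So translations reappear, and the VC dimension of $\mathcal U(\mathcal C)$ takes the role of $\log|\mathcal C|$.

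To handle the second, we ask how much a random $X$ must be lowered before the empty word becomes optimal. Define
$$\Delta(X):=\min\{\|y\|_1:\ y\in\mathbb R_{\ge0}^S,\ X-y\in Q^+\}.$$

**Theorem 3.3 (One-Sided Estimate).** Let $\operatorname{NRD}(\mathcal C)\le k$, where $k\ge1$. If $X\in[-1,1]^S$ has independent symmetric coordinates, then $\mathbb E\,\Delta(X)\le A_3\sqrt{km}$.

The correction $y$ depends on $X$. After rounding, however, it takes only $N=2^{O(m)}$ values, so a single value works with probability $\Omega(1/N)$. A convexity argument, adapted from the proof of the symmetrization theorem in [RR26], then replaces that value by the constant vector $\eta\mathbf 1$. This proves Theorem 3.2.

Theorem 3.2 controls relative error only among coordinates of comparable weight. We therefore apply it separately to each dyadic class of weights. The logarithm in Theorem 1.5 is the number of classes.

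## 4 Proof of Theorem 1.5

We begin with the shifts. Exponentials of vectors are taken coordinatewise.

**Proposition 4.1.** Let $f=\sum_{c\in\mathcal C}\mu_c\mathbf 1_c$ with all $\mu_c\ge0$. Then $\mathbf 1-e^{-f}$ lies in the convex hull of $\{\mathbf 1_Y:Y\in\mathcal U(\mathcal C)\}$.

*Proof.* Select each codeword $c$ independently with probability $1-e^{-\mu_c}$, and let $Y$ be the union of the selected codewords. Then
$$\Pr[i\notin Y]=\prod_{c\ni i}e^{-\mu_c}=e^{-f_i}.$$
Hence $\mathbb E\,\mathbf 1_Y=\mathbf 1-e^{-f}$. ∎

*Proof of Theorem 3.3.* The quantity $\Delta(X)$ is the value of the linear program
$$\min\Big\{\sum_iy_i:\ y\ge0,\ \ y(c)\ge X(c)\text{ for all }c\in\mathcal C\Big\}.$$
This program is feasible and bounded. By duality,
$$\Delta(X)=\max_{f\in P}\langle X,f\rangle,\qquad P:=\Big\{f=\sum_{c\in\mathcal C}\mu_c\mathbf 1_c:\ \mu\ge0,\ f\le\mathbf 1\Big\}.$$

Put $V:=\{\mathbf 1-e^{-f}:f\in P\}$, a subset of $[0,1-1/e]^S$. The function $\varphi(t)=-\log(1-t)$ is $e$-Lipschitz on $[0,1-1/e]$, and
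$$\Delta(X)=\max_{v\in V}\sum_iX_i\varphi(v_i).$$

By symmetry we may write $X_i=\xi_i|X_i|$, where the $\xi_i$ are uniform signs independent of each other and of the absolute values. Condition on the absolute values and apply Fact 2.3 with $\varphi_i=|X_i|\varphi$. Then use Proposition 4.1, followed by Facts 2.1 and 2.2:
$$\mathbb E\,\Delta(X)\le e\cdot\mathbb E\max_{v\in V}\langle\xi,v\rangle\le e\cdot\mathbb E\max_{Y\in\mathcal U(\mathcal C)}\xi(Y)\le eA_0\sqrt{km}.$$
So the theorem holds with $A_3=eA_0$. ∎

To pass to a two-sided bound, we let the allowed error vary with the coordinate. For $u\in\mathbb R^S_{\ge0}$, define
$$K(u):=\Big\{X\in[-1,1]^S:\ \Big|\sum_{i\in c}a_iX_i\Big|\le u(c)\ \text{ for all }c\in\mathcal C\Big\},$$
so that $Q_\eta=K(\eta\mathbf 1)$. Let
$$\mathcal G:=\{u\in\mathbb R^S_{\ge0}:\ \operatorname{Vol}(K(u))\ge24^{-m}\}.$$

**Lemma 4.2.** The set $\mathcal G$ is nonempty, convex and closed. If $u\in\mathcal G$ and $u'\ge u$, then $u'\in\mathcal G$.

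*Proof.* The set $K(\mathbf 1)$ is the whole cube, so $\mathbf 1\in\mathcal G$. The last assertion holds because $K(u)$ increases with $u$. Convexity follows from the Brunn–Minkowski inequality and the inclusion
$$\lambda K(u)+(1-\lambda)K(u')\subseteq K(\lambda u+(1-\lambda)u').$$

Finally, let $u$ be a limit of points of $\mathcal G$. For each $\delta>0$, the vector $u+\delta\mathbf 1$ dominates one of these points, so it lies in $\mathcal G$. As $\delta\downarrow0$, the sets $K(u+\delta\mathbf 1)$ decrease to $K(u)$. Hence $u\in\mathcal G$. ∎

**Lemma 4.3.** Let $\rho:=20A_3\sqrt{k/m}$. For every $z\in\mathbb R^S_{\ge0}$ with $\sum_iz_i=m$, there is $u\in\mathcal G$ with $\langle z,u\rangle\le2\rho m$.

*Proof.* Partition $S$ into the sets
$$S_0:=\{i:z_i\le1\},\qquad S_j:=\{i:2^{j-1}<z_i\le2^j\}\quad(j\ge1).$$
Then $|S_j|\le2^{1-j}m$ for all $j\ge0$. Put $b_i:=2^j$ for $i\in S_j$. We have $z_i\le b_i\le1+2z_i$. Therefore $\sum_ib_i\le3m$, and the AM–GM inequality gives $\prod_ib_i\le3^m$.

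Let $X$ be uniform in the box $B:=\prod_i[-1/b_i,1/b_i]$. This box lies in $[-1,1]^S$ and has volume at least $(2/3)^m$.

For each nonempty $S_j$, apply Theorem 3.3 to the restriction of $\mathcal C$ to $S_j$ and to each of the two random vectors $\pm(2^ja_iX_i)_{i\in S_j}$. Let $y^{j,+}$ and $y^{j,-}$ be optimal corrections. Define
$$y_i:=2^{-j}\big(y_i^{j,+}+y_i^{j,-}\big)\qquad(i\in S_j).$$
Then $\big|\sum_{i\in c\cap S_j}a_iX_i\big|\le y(c\cap S_j)$ for every $c$ and $j$. Summing over $j$ shows that $X\in K(y)$. Moreover,
$$\mathbb E\langle b,y\rangle=\sum_j\mathbb E\big[\|y^{j,+}\|_1+\|y^{j,-}\|_1\big]\le2A_3\sum_{j\ge0}\sqrt{k\,2^{1-j}m}\le10A_3\sqrt{km}=\frac{\rho m}{2}.$$
By Markov's inequality, $\langle b,y\rangle\le\rho m$ with probability at least $1/2$.

On this event, round the correction up by setting $t_i:=\lceil b_iy_i/\rho\rceil$ and $u_i:=\rho t_i/b_i$. Then $u\ge y$, so $X\in K(u)$. The $t_i$ are nonnegative integers with $\sum_it_i\le2m$, so there are at most $\binom{3m}{m}\le8^m$ possible vectors $u$.

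Consequently, one fixed vector $u$ of this form satisfies $\Pr[X\in K(u)]\ge\frac12\cdot8^{-m}$. For this $u$,
$$\operatorname{Vol}(K(u))\ge\tfrac12\cdot8^{-m}\cdot(2/3)^m\ge24^{-m},$$
and
$$\langle z,u\rangle\le\langle b,u\rangle=\rho\sum_it_i\le2\rho m.\qquad∎$$

*Proof of Theorem 3.2.* Take $A_4=40A_3$, so that $\eta=2\rho$. Suppose that $\eta\mathbf 1\notin\mathcal G$. By Lemma 4.2 and strict separation, there is $z\ne0$ such that
$$\langle z,u\rangle>\eta\sum_iz_i\qquad\text{for all }u\in\mathcal G.$$
Since $\mathcal G$ is closed upwards, $z\ge0$. Rescale $z$ so that $\sum_iz_i=m$. The displayed inequality now contradicts Lemma 4.3. ∎

It remains to iterate.

*Proof of Theorem 1.5.* Let $\alpha$ be the constant of Theorem 3.1 for $\gamma=1/24$. We construct nonnegative vectors $w^{(0)}=w,w^{(1)},w^{(2)},\dots$ with $w^{(t)}_i\le2^tW$ for all $i$. Write
$$m_t:=|\operatorname{supp}w^{(t)}|,\qquad\Lambda_t:=t+1+\lceil\log_2W\rceil .$$
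We stop at the first time $T$ at which $m_T\le A_5k\Lambda_T/\varepsilon^2$. The constant $A_5\ge1$ is chosen below.

*One step.* Let $t<T$. Split the support of $w^{(t)}$ into the $\Lambda_t$ classes
$$B_0:=\{i:0<w^{(t)}_i\le1\},\qquad B_j:=\{i:2^{j-1}<w_i^{(t)}\le2^j\}\quad(1\le j<\Lambda_t).$$
Call a class *large* if it has at least $m_t/(2\Lambda_t)$ elements. The large classes contain at least half of the support.

For each large class $B_j$, apply Theorem 3.2 to the restriction of $\mathcal C$ to $B_j$, with $a_i=2^{-j}w_i^{(t)}$. Theorem 3.1 then gives $x\in[-1,1]^{B_j}$ with at least a quarter of its coordinates equal to $-1$, such that for all $c\in\mathcal C$,
$$\Big|\sum_{i\in c\cap B_j}x_iw_i^{(t)}\Big|\le\delta_t\,2^j\,|c\cap B_j|,\qquad\delta_t:=\alpha A_4\sqrt{\frac{2k\Lambda_t}{m_t}}.\tag{1}$$
Set $x_i=0$ outside the large classes, and define $w_i^{(t+1)}:=(1+x_i)w_i^{(t)}$. The new weights lie in $[0,2^{t+1}W]$, and $m_{t+1}\le\frac78m_t$. In particular, the process terminates.

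For $j\ge1$ we have $2^j|c\cap B_j|\le2w^{(t)}(c\cap B_j)$. For $j=0$ we compare with the original weights, which are at least $1$, and obtain $|c\cap B_0|\le w(c)$. Summing (1) over the large classes gives
$$\big|w^{(t+1)}(c)-w^{(t)}(c)\big|\le\delta_t\big(2w^{(t)}(c)+w(c)\big).\tag{2}$$

*Total error.* Suppose $T\ge1$. For $t<T$ we have $\Lambda_t\le\Lambda_{T-1}$ and $m_t\ge(8/7)^{T-1-t}m_{T-1}$. The process did not stop at time $T-1$, so
$$\delta_t\le\alpha A_4\sqrt{2/A_5}\cdot\varepsilon\cdot(7/8)^{(T-1-t)/2}.$$
Choose $A_5$ large enough that $\sum_{t<T}\delta_t\le\varepsilon/5$. We claim that
$$\big|w^{(t)}(c)-w(c)\big|\le5\,w(c)\sum_{s<t}\delta_s\qquad(0\le t\le T).$$
If this holds at time $t<T$, then $w^{(t)}(c)\le2w(c)$, and (2) gives the claim at time $t+1$. Taking $t=T$ shows that $w^{(T)}$ is an $\varepsilon$-sparsifier.

*Size.* If $T\ge1$, then $k/\varepsilon^2\le m_{T-1}\le(7/8)^{T-1}n$. So in every case $T=O(\log(2+\varepsilon^2n/k))$, and
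$$m_T\le\frac{A_5k\Lambda_T}{\varepsilon^2}=O\Big(\frac k{\varepsilon^2}\log\Big(2W+\frac{\varepsilon^2n}{k}\Big)\Big).$$

*Running time.* Each polytope is given by at most $2|\mathcal C|+2n$ explicit inequalities, so it has a polynomial-time separation oracle. The volume argument is used only in the analysis. If $k$ is unknown, run the procedure with a polynomial time limit for each value $k=1,\dots,n$. Test each output against all codewords, and return the sparsest one that passes. ∎

## 5 Proof of Theorem 1.7

We first construct a short code that cannot be sparsified. We then stack copies of it without increasing the non-redundancy.

**Lemma 5.1.** Let $\varepsilon\le1/64$ and $k\ge A\log(1/\varepsilon)$, where $A$ is a sufficiently large constant. There are an integer $m\le k/\varepsilon^2$ with $m=\Omega(k/\varepsilon^2)$ and a code $\mathcal C_0\subseteq\{0,1\}^m$ such that:

1. $\operatorname{NRD}(\mathcal C_0)\le k$.
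2. For every $v\in\mathbb R^m$ with $|\operatorname{supp}v|\le m/2$, some $c\in\mathcal C_0$ satisfies $\big|v(c)-|c|\big|\ge4\varepsilon m$.

*Proof.* Let $m$ be the largest even integer that is at most $k/(400A_2\varepsilon^2)$. For large $A$, the number $k$ exceeds any prescribed constant, $m=\Omega(k/\varepsilon^2)$, and $m\le2^{k/8}$. Let $\mathcal C_0$ consist of $M:=\lfloor2^{k/2}\rfloor$ independent uniformly random words.

A non-redundant set of size $k$ requires $k$ coordinates and $k$ of the sampled words that form an identity matrix. The probability that such a matrix exists is at most
$$m^kM^k2^{-k^2}\le2^{-3k^2/8}<1/4 .$$
So property 1 holds with probability greater than $3/4$.

For property 2, fix $v$ with $|\operatorname{supp}v|\le m/2$ and put $d:=v-\mathbf 1$. Choose a set $H$ of exactly $m/2$ coordinates on which $d_i=-1$. For a uniformly random word $c$,
$$d(c)=\tfrac12d([m])+Z+Z',\qquad Z:=\tfrac m4-|c\cap H|,$$
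where $Z'$ is symmetric and independent of $Z$.

Suppose first that $d([m])\ge0$. We apply Fact 2.5 with $h=m/2$ and $t=4\varepsilon m$, noting that $t\le h/8$:
$$\Pr[d(c)\ge4\varepsilon m]\ge\tfrac12\Pr[Z\ge4\varepsilon m]\ge\frac{e^{-32A_2\varepsilon^2m}}{2A_2}\ge\frac{e^{-0.08k}}{2A_2}\ge2^{-k/8}.$$
If $d([m])<0$, the same bound holds for the event $d(c)\le-4\varepsilon m$.

Thus each such $v$ determines a halfspace of measure at least $\pi:=2^{-k/8}$, all of whose points satisfy $|d(c)|\ge4\varepsilon m$. For large $k$ we have $M\ge A_1m\pi^{-1}\log(2/\pi)$. By Fact 2.4, with probability at least $3/4$ the code $\mathcal C_0$ meets all these halfspaces simultaneously. Hence some outcome has both properties. ∎

*Proof of Theorem 1.7.* Take $m$ and $\mathcal C_0$ from Lemma 5.1, and let $J:=\lfloor\log_2(n/m+1)\rfloor$. Since $n\ge m$, we have $J\ge1$.

Choose disjoint blocks $D_0,\dots,D_{J-1}\subseteq[n]$, where $D_j$ consists of $2^j$ copies of each element of $[m]$. They fit because $m(2^J-1)\le n$. For $c\subseteq[m]$, let $c^{(j)}\subseteq D_j$ be the set of all copies of elements of $c$. Put $P_j:=D_0\cup\dots\cup D_{j-1}$, and define
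$$\mathcal C:=\big\{P_j\cup c^{(j)}:\ 0\le j<J,\ \ c\in\mathcal C_0\cup\{\emptyset\}\big\}.$$

*Non-redundancy.* Let $I$ be non-redundant for $\mathcal C$, with $|I|\ge2$. A codeword that meets $D_j$ contains all earlier blocks, so $I$ lies in a single block $D_j$. A codeword that meets $I$ in exactly one point must then have the form $P_j\cup c^{(j)}$. Such a codeword does not distinguish two copies of the same element. So the points of $I$ are copies of distinct elements of $[m]$, and these elements form a non-redundant set for $\mathcal C_0$. Therefore $\operatorname{NRD}(\mathcal C)\le k$.

*Size of a sparsifier.* Let $w'$ be an $\varepsilon$-sparsifier of $\mathcal C$, and fix $j$. For $i\in[m]$, let $v_i$ be $2^{-j}$ times the total weight that $w'$ gives to the copies of $i$ in $D_j$.

For $c\in\mathcal C_0$, both $P_j$ and $P_j\cup c^{(j)}$ are codewords. Their sizes are at most $2^jm$ and $2^{j+1}m$ respectively. Subtracting the two sparsification guarantees and dividing by $2^j$ gives
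$$\big|v(c)-|c|\big|\le3\varepsilon m\qquad\text{for all }c\in\mathcal C_0 .$$
By Lemma 5.1, $|\operatorname{supp}v|>m/2$. Hence $w'$ has more than $m/2$ nonzero entries in each block, and its size exceeds
$$\frac{Jm}{2}=\Omega\Big(\frac k{\varepsilon^2}\log\Big(2+\frac{\varepsilon^2n}{k}\Big)\Big).\qquad∎$$

## 6 Acknowledgments

**Sources of the ideas.** The sparsification polytope and the iterated partial coloring come from [RR26, BKMT26]. Beginning with a one-sided estimate follows [BKMT26], whose group translations resemble the shifts of Section 3. The use of Brunn–Minkowski concavity, a separating hyperplane and a dyadic partition to obtain a two-sided bound follows [RR26]. The connection between non-redundancy and unions of random codewords is due to [BG25]. The stacking in Section 5 extends the chain example that forces a logarithm in [LMW26].

**AI Acknowledgment.** This paper was written by an AI model.

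## References

- **[BG25]** J. Brakensiek and V. Guruswami. Redundancy is all you need. STOC 2025, 1614–1625.
- **[BGP26]** J. Brakensiek, V. Guruswami and A. Putterman. Separating non-redundancy and chain length. arXiv:2609.17914, 2026.
- **[BK96]** A. Benczúr and D. Karger. Approximating $s$-$t$ minimum cuts in $\tilde O(n^2)$ time. STOC 1996, 47–55.
- **[BKMT26]** A. Basu, P. K. Kothari, R. Meka and S. Tudose. Optimal sparsifiers for abelian Cayley graphs. arXiv:2607.08261, 2026.
- **[HW87]** D. Haussler and E. Welzl. $\varepsilon$-nets and simplex range queries. *Discrete & Computational Geometry* 2 (1987), 127–151.
- **[KPS24]** S. Khanna, A. Putterman and M. Sudan. Code sparsification and its applications. SODA 2024, 5145–5168.
- **[LMW26]** S. Lovett, R. Meka and Y. Wang. Moonflowers and efficient code sparsification. arXiv:2605.08676, 2026.
- **[LT91]** M. Ledoux and M. Talagrand. *Probability in Banach Spaces*. Springer, 1991.
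- **[OS25]** S. Oveis Gharan and A. Sahami. Unweighted one-sided code sparsifiers and thin subgraphs. arXiv:2502.02799, 2025.
- **[RR26]** V. Reis and T. Rothvoss. Linear-size $\ell_1$ sparsifiers. arXiv:2606.28147, 2026.
- **[SB14]** S. Shalev-Shwartz and S. Ben-David. *Understanding Machine Learning*. Cambridge University Press, 2014.
- **[Ver18]** R. Vershynin. *High-Dimensional Probability*. Cambridge University Press, 2018.
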